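\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Differential-reflection operators and characteristics]
{On differential-reflection operators and their characteristics:
positive intertwining operators, and Fourier transform of $L^p$-Schwartz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Sa\"id, Boussen and Sifi attached differential-reflection operators
$\Lambda_{A,\varepsilon}$, $-1\le\varepsilon\le1$, to every Ch\'ebli function
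$A$ of index $\varrho$. We give a short proof that $\Lambda_{A,\varepsilon}$
is intertwined with $d/dx$ by a positive automorphism of $C^\infty(\R)$.
Positivity comes from monotonicity along one characteristic of a first order
equation, and injectivity from an energy inequality for the same equation.

These two facts also give the Fourier image of the $L^p$-Schwartz space for all
$0<p\le2$. When $\varrho=0$ or $\varepsilon=\pm1$ we obtain the isomorphism
theorem stated by those authors. In the other cases we show that their
statement is false, and that it becomes true when their strip is replaced by an
explicit larger domain. The only result quoted from Ch\'ebli--Trim\`eche theory
is the Plancherel theorem for the underlying Sturm--Liouville operator.
\end{abstract}
\maketitle

\section{Introduction}

Analysis with differential-reflection operators began with Dunkl \cite{Du}.
Trigonometric counterparts of his operators were soon found by Heckman
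\cite{He} and by Cherednik \cite{Cher}. On the real line, Ben Sa\"id, Boussen
and Sifi \cite{BBS} placed all three in the family
\[
\Lambda_{A,\varepsilon}f(x)=f'(x)+\frac{A'(x)}{A(x)}\,\frac{f(x)-f(-x)}2
-\varepsilon\varrho f(-x),
\]
where $A$ is a Ch\'ebli function of index $\varrho\ge0$ (see Section
\ref{sec2}). One recovers
\begin{enumerate}
\item Dunkl's operator for $A(x)=|x|^{2\alpha+1}$;
\item Heckman's for $A(x)=|\sinh x|^{2\alpha+1}(\cosh x)^{2\beta+1}$ and
$\varepsilon=0$;
\item Cherednik's for the same $A$ and $\varepsilon=1$.
\end{enumerate}
We assume $-1\le\varepsilon\le1$ and drop the subscripts $A,\varepsilon$. The
paper \cite{BBS} has two main theorems, later published separately in
\cite{BBS1} and \cite{BBS2}, and we treat both. Our numbering and comments
refer to \cite{BBS}.

The first theorem \cite[Theorems 6.3 and 7.1]{BBS} provides a unique
automorphism $V$ of $C^\infty(\R)$ with $\Lambda V=V\frac d{dx}$ and
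$Vg(0)=g(0)$, and asserts that $V$ is positive. In \cite{BBS}, $V$ is assembled
from Trim\`eche's transmutation operator \cite{Tr1} and from Delsarte operators
with Bessel kernels. Positivity is then obtained through a heat kernel, as in
\cite{Tr2}, with a case distinction on $\varrho$, $\varepsilon$ and the
position of a minimum. For Dunkl operators in any rank, positivity is due to
R\"osler \cite{Ro}. In case (3), Anker \cite{An2} read it off an explicit
formula for the kernel, and McSwiggen and Sahi \cite{MS} have recently settled
Cherednik operators of any rank by means of Macdonald polynomials. These last
three papers do not treat a general $A$.

Our proof (Theorem \ref{thmV}) uses no transmutation kernel and no case
distinction. It rests on the problem
\begin{equation}\label{pde}
\partial_yW=\Lambda_xW,\qquad W(0,y)=g(y),
\end{equation}
on the square $|x|+|y|\le R$. The operator $V$ sends the values of $W$ on one
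diagonal to its values on the other. As long as $W$ is positive, $\sqrt A\,W$
increases along the characteristics leaving the diagonal $x=0$; hence $V$ is
positive. An energy inequality, starting from the other diagonal, shows that
$V$ is injective.

The second theorem concerns the transform
\begin{equation}\label{FT}
\cF f(\lambda)=\int_\R f(x)\Psi(\lambda,-x)A(x)\,dx,
\end{equation}
where $\Lambda\Psi(\lambda,\cdot)=i\lambda\Psi(\lambda,\cdot)$ and
$\Psi(\lambda,0)=1$. Throughout, we write
\[
a=\Big(\frac2p-1\Big)\varrho,\qquad b=\sqrt{1-\varepsilon^2}\,\varrho,\qquad
\C_r=\{\lambda\in\C:|\Im\lambda|\le r\}.
\]
According to \cite[Theorem 8.12]{BBS}, $\cF$ is an isomorphism of the
$L^p$-Schwartz space $\cS_p(\R)$ onto the Schwartz space $\cS(\C_{a-b})$
whenever $0<p\le2/(1+\sqrt{1-\varepsilon^2})$. We prove, for all $0<p\le2$,
that $\cF$ is a topological isomorphism of $\cS_p(\R)$ onto $\cS(\Omega)$,
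where
\begin{equation}\label{Omega}
\Omega=\{\lambda\in\C:\ \lambda^2=\mu^2+b^2\text{ for some }\mu\in\C_a\}
\end{equation}
(Theorem \ref{thmS}). For $b=0$ this is the theorem of \cite{BBS}.
\emph{For $b>0$ the statement in \cite{BBS} is false}, since the map into
$\cS(\C_{a-b})$ is not onto (Corollary \ref{false}); Theorem \ref{thmS} is its
corrected form.

The growth estimates and the support property needed for Theorem \ref{thmS}
follow quickly from Theorem \ref{thmV}. We therefore need neither the Abel
transform, nor the $c$-function, nor a quoted Paley--Wiener theorem, nor the
density of the Paley--Wiener space. No result of \cite{BBS} is used.

Several ideas are borrowed. Hyperbolic maximum principles go back to Weinberger
\cite{We}, and Ch\'ebli \cite{Ch0} used one, for a second order equation, to
show that generalized translations are positive. Finite propagation speed in
Dunkl theory is studied in \cite{BO,Me}. Cutting off the Euclidean Fourier
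transform and invoking a support property is Anker's method \cite{An1} (compare
\cite{CGT}). It is also the method of \cite{BBS}, and we only recast it as the
summation of a series. The even case, Proposition \ref{even}, is due to Bloom
and Xu \cite{BX} and is reproved here. The splitting $f=u+v'$ with $u,v$ even
appears in \cite{MT,BBS}, and Lemma \ref{change} is a variant of Whitney's
lemma on even functions \cite{Wh}.

Sections \ref{sec2} and \ref{sec3} set up the eigenfunctions. Section
\ref{sec4} constructs $V$ and proves that it is positive. Section \ref{sec5}
draws two consequences, which are applied to the Schwartz spaces in Section
\ref{sec6}.

\section{Background}\label{sec2}

The hypotheses on $A$ are those of \cite{BBS}:
\begin{enumerate}
\item[(H1)] $A(x)=|x|^{2\alpha+1}B(x)$, with $\alpha>-\frac12$ and $B$ smooth,
even and positive, $B(0)=1$.
\item[(H2)] On $(0,\infty)$, $A$ increases to infinity.
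\item[(H3)] On $(0,\infty)$, $A'/A$ decreases to a limit $2\varrho\ge0$.
\item[(H4)] For large $x$, $A'(x)/A(x)$ equals $2\varrho+e^{-\delta x}D(x)$ if
$\varrho>0$, and $(2\alpha+1)/x+e^{-\delta x}D(x)$ if $\varrho=0$. Here
$\delta>0$, and $D$ and all its derivatives are bounded.
\end{enumerate}
In particular $A'/A$ and its derivatives are bounded on $|x|\ge1$, and
\begin{equation}\label{Agrowth}
A(x)\le C(1+|x|)^{2\alpha+1}e^{2\varrho|x|}.
\end{equation}
We write $\cD(\R)=C_c^\infty(\R)$, and $\|\cdot\|_{k,R}$ for the norm of
$C^k[-R,R]$. The subscripts $e$ and $o$ indicate even and odd parts, of
functions or of spaces.

For continuous $u$ put
\[
Mu(x)=\frac1{A(x)}\int_0^xu(t)A(t)\,dt
=\frac x{B(x)}\int_0^1u(tx)B(tx)\,t^{2\alpha+1}dt .
\]
Then $(Mu)'=u-(xA'/A)(Mu/x)$, where $xA'/A$ is smooth. Hence $M$ is bounded
from $C^k[-R,R]$ to $C^{k+1}[-R,R]$. It maps $C^\infty_e(\R)$ bijectively onto
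$C^\infty_o(\R)$, with inverse $\frac d{dx}+\frac{A'}A$. By (H2),
$|Mu(x)|\le\big|\int_0^x|u(t)|\,dt\big|$.

Let $\Delta=\frac{d^2}{dx^2}+\frac{A'}A\frac d{dx}$. For $\mu\in\C$ we always
write $z=\mu^2+\varrho^2$.

\begin{lema}\label{phi}
There is a unique $\varphi_\mu\in C_e^\infty(\R)$ with $\varphi_\mu(0)=1$ and
$\Delta\varphi_\mu=-z\varphi_\mu$, that is,
\begin{equation}\label{volt}
\varphi_\mu'=-zM\varphi_\mu .
\end{equation}
It is entire in $z$. If $z\ge0$, it is real and
\[
|\varphi_\mu(x)|\le1,\qquad |1-\varphi_\mu(x)|\le zx^2/2,\qquad
\|\varphi_\mu\|_{k,R}\le C_{k,R}(1+z)^k .
\]
\end{lema}

\begin{proof}
The Volterra equation $\varphi=1-z\int_0^xM\varphi$ is uniquely solved by
iteration, the $n$-th term being bounded by $|z|^nx^{2n}/(2n)!$. The solution
is smooth because $M$ gains a derivative. For $z=0$ it equals $1$. For $z>0$
and $x>0$ we have $(z\varphi^2+\varphi'^2)'=-2(A'/A)\varphi'^2\le0$, so
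$|\varphi|\le1$. The other two bounds follow from \eqref{volt}, by integration
and by induction on $k$.
\end{proof}

For even $u$ set
\[
\widehat u(\mu)=\int_\R u(x)\varphi_\mu(x)A(x)\,dx .
\]
We quote the classical eigenfunction expansion of $\Delta$, in the form given
by Ch\'ebli (see \cite{Ch1,Ch2} and \cite{Tr1}).

\begin{thm}\label{planch}
There is a positive measure $\omega$ with support $[0,\infty)$ such that
$u\mapsto\widehat u$ extends from compactly supported functions to a unitary
map of $L^2_e(\R,A\,dx)$ onto $L^2(\omega)$.
\end{thm}

The measure $\omega$ has polynomial growth. Indeed, if $u$ is the indicator
function of $[-r,r]$ and $0\le z\le r^{-2}$, then
$\widehat u(\mu)\ge\frac12\int_{-r}^rA$ by Lemma \ref{phi}. Therefore
\[
\omega\{\mu: z\le r^{-2}\}\le4\Big(\int_{-r}^rA\Big)^{-1}=O(r^{-2\alpha-2}),
\qquad r\to0 .
\]
So, for $H$ continuous and rapidly decreasing on $[0,\infty)$, the function
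\[
H^\vee(x)=\int_0^\infty H(\mu)\varphi_\mu(x)\,\omega(d\mu)
\]
is smooth and even. By Fubini's theorem,
\begin{equation}\label{pars}
\int_\R H^\vee wA\,dx=\int_0^\infty H\,\widehat w\,d\omega,\qquad
w\in\cD_e(\R),
\end{equation}
so $H^\vee$ is the preimage of $H$ in Theorem \ref{planch}. If $u\in\cD_e(\R)$,
then $\widehat u$ is rapidly decreasing, because
$\widehat{\Delta u}=-z\widehat u$. Thus $u=(\widehat u)^\vee$.

\section{The eigenfunctions of the differential-reflection operators}
\label{sec3}

From now on, $\lambda$ and $\mu$ are related by
\[
\lambda^2=\mu^2+b^2,\qquad\text{so that}\qquad
z=\lambda^2+\varepsilon^2\varrho^2 .
\]

\begin{lema}\label{psi}
For $\lambda\in\C$, the only smooth solution of $\Lambda f=i\lambda f$,
$f(0)=1$, is
\begin{equation}\label{Psi}
\Psi(\lambda,\cdot)=\varphi_\mu+(i\lambda+\varepsilon\varrho)M\varphi_\mu .
\end{equation}
For real $\lambda$ we have $\overline{\Psi(\lambda,x)}=\Psi(-\lambda,x)$ and
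$\|\Psi(\lambda,\cdot)\|_{k,R}\le C_{k,R}(1+|\lambda|)^{2k+1}$.
\end{lema}

\begin{proof}
Write $f=u+Mw$ with $u,w$ even. We have
\begin{equation}\label{Lam}
\Lambda u=u'-\varepsilon\varrho u,\qquad \Lambda Mw=w+\varepsilon\varrho Mw .
\end{equation}
The equation thus splits into $w=(i\lambda+\varepsilon\varrho)u$ and
$u'=(i\lambda-\varepsilon\varrho)Mw=-zMu$. Now apply Lemma \ref{phi}.
\end{proof}

\section{The existence and the positivity of the intertwining operator}
\label{sec4}

\begin{thm}\label{thmV}
There is a unique continuous linear map $V:C^\infty(\R)\to C^\infty(\R)$ such
that
\begin{equation}\label{inter}
\Lambda Vg=V(g'),\qquad Vg(0)=g(0).
\end{equation}
It is a topological automorphism, and for every $R>0$:
\begin{enumerate}[\upshape 1)]
\item if $g\ge0$ on $[-R,R]$, then $Vg\ge0$ on $[-R,R]$;
\item $g=0$ on $[-R,R]$ if and only if $Vg=0$ on $[-R,R]$.
\end{enumerate}
\end{thm}

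For $g\in\cD(\R)$, write $g(y)=\int_\R G(\lambda)e^{i\lambda y}d\lambda$ with
$G$ a Schwartz function, and put
\[
W_g(x,y)=\int_\R G(\lambda)\,e^{i\lambda y}\,\Psi(\lambda,x)\,d\lambda .
\]
By Lemma \ref{psi}, $W_g$ is smooth on $\R^2$, depends continuously on $g$,
solves \eqref{pde}, and is real when $g$ is real. In the next two lemmas
$g\in\cD(\R)$ is real and $W=W_g$.

\begin{lema}\label{max}
If $g\ge0$ on $[-R,R]$, then $W\ge0$ on $K=\{|x|+|y|\le R\}$.
\end{lema}

\begin{proof}
Adding to $g$ an arbitrarily small multiple of a test function which is
positive on $[-R,R]$, we may assume $g>0$ there. For $U=\sqrt A\,W$ and
$x\ne0$, equation \eqref{pde} reads
\[
(\partial_x-\partial_y)U(x,y)=\kappa(x)\,U(-x,y),\qquad
\kappa=\frac{A'}{2A}+\varepsilon\varrho .
\]
By (H3) and $|\varepsilon|\le1$, we have $x\kappa(x)\ge0$.

Since $K$ is connected, it suffices to show that $W$ has no zero in $K$.
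Otherwise, choose a zero $(x_0,y_0)\in K$ with $|x_0|$ minimal. Then $x_0\ne0$,
and $W>0$ on the convex set $K\cap\{|x|<|x_0|\}$. For $0<t<1$ this set contains
the points $(\pm tx_0,y_t)$, where $y_t=y_0+(1-t)x_0$. Hence
$\gamma(t)=U(tx_0,y_t)$ satisfies
\[
\gamma(t)>0,\qquad \gamma'(t)=x_0\,\kappa(tx_0)\,U(-tx_0,y_t)\ge0
\qquad(0<t<1).
\]
This is impossible, because $\gamma(t)\to U(x_0,y_0)=0$ as $t\to1$.
\end{proof}

\begin{lema}\label{energy}
If $W(x,0)=0$ for $|x|\le R$, then $g=0$ on $[-R,R]$.
\end{lema}

\begin{proof}
With $\check W(x,y)=W(-x,y)$, equation \eqref{pde} gives
\[
\partial_y(AW^2)=\partial_x(AW^2)-A'W\check W-2\varepsilon\varrho AW\check W .
\]
The term $A'W\check W$ is odd and locally integrable in $x$. Fix a sign, and
for $0\le t<R$ put $r=R-t$ and $E(t)=\int_{-r}^rW(x,\pm t)^2A(x)\,dx$. Omitting
the argument $\pm t$, we get
\begin{align*}
E'(t)={}&-A(r)\big(W(r)^2+W(-r)^2\big)\pm A(r)\big(W(r)^2-W(-r)^2\big)\\
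&\mp2\varepsilon\varrho\int_{-r}^rW\check WA\,dx\ \le\ 2\varrho E(t).
\end{align*}
As $E(0)=0$, the function $E$ vanishes. Thus $g(\pm t)=W(0,\pm t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV}]
For $g\in\cD(\R)$ set $Vg(x)=W_g(x,0)$. Since $\partial_yW_g=W_{g'}$, we have
\eqref{inter}. Lemma \ref{max} gives 1). Applied to $\pm\Re g$ and $\pm\Im g$,
it also gives the direct implication in 2), and Lemma \ref{energy} gives the
converse. For $g\in C^\infty(\R)$ we may therefore define $Vg$ on $[-R,R]$ as
$V(\chi g)$, with any $\chi\in\cD(\R)$ equal to $1$ near $[-R,R]$. This
extension is continuous and still satisfies \eqref{inter}, 1) and 2).

By Lemma \ref{psi}, any linear map satisfying \eqref{inter} sends
$e^{i\lambda\,\cdot}$ to $\Psi(\lambda,\cdot)$. The exponentials span a dense
subspace of $C^\infty(\R)$, so $V$ is unique.

By 2), $V$ is injective. To prove that it is onto, put, for $\mu\ge0$,
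\[
k_\mu(y)=\cos\lambda y-\varepsilon\varrho\,\frac{\sin\lambda y}\lambda .
\]
Then $Vk_\mu=\varphi_\mu$ by \eqref{Psi} (by continuity when $\lambda=0$).
Hence
\begin{equation}\label{Vinv}
V\Big(\int_0^\infty\widehat u(\mu)\,k_\mu\,\omega(d\mu)\Big)
=(\widehat u)^\vee=u,\qquad u\in\cD_e(\R),
\end{equation}
the integral being convergent in $C^\infty(\R)$. The range of $V$ is stable
under $\Lambda$, so by \eqref{Lam} it contains $u+v'$ for all
$u,v\in\cD_e(\R)$. Every $f\in\cD(\R)$ has this form:
\begin{equation}\label{split}
f=u+v',\qquad u=f_e,\qquad v(x)=\int_{-\infty}^xf_o=-\int_{|x|}^\infty f_o .
\end{equation}
Given $f\in C^\infty(\R)$, we can thus find $g_n$ with $Vg_n=f$ on $[-n,n]$. By
2), the restrictions $g_n|_{[-n,n]}$ fit together into a smooth $g$ with
$Vg=f$. Finally, $V^{-1}$ is continuous by the open mapping theorem.
\end{proof}

\section{Growth of the eigenfunctions, and a support property}\label{sec5}

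The two lemmas below do not involve $\varepsilon$. We prove them by applying
Theorem \ref{thmV} with $\varepsilon=1$, in which case we may take
$\lambda=\mu$.

\begin{lema}\label{growth}
For $x\in\R$ we have:
\begin{enumerate}[\upshape 1)]
\item $e^{-\varrho|x|}\le\varphi_0(x)\le C(1+|x|)e^{-\varrho|x|}$;
\item $|\varphi_\mu(x)|+|M\varphi_\mu(x)|\le
C(1+|x|)^2e^{(|\Im\mu|-\varrho)|x|}$ for $\mu\in\C$;
\item $|\varphi_\mu^{(k)}(x)|\le C_k(1+|\mu|)^{2k}(1+|x|)^2e^{-\varrho|x|}$ for
$\mu\in\R$ and $k\in\N$.
\end{enumerate}
\end{lema}

\begin{proof}
By Theorem \ref{thmV}, the functional $g\mapsto\frac12(Vg(x)+Vg(-x))$ is a
positive measure on $[-|x|,|x|]$. Its value on $e^{i\mu\,\cdot}$ is
$\varphi_\mu(x)$, so
\begin{equation}\label{dom}
|\varphi_\mu(x)|\le e^{|\Im\mu||x|}\varphi_0(x).
\end{equation}

1) Since $\varphi_{i\varrho}=1$, \eqref{dom} gives the lower bound, and the
upper bound is trivial for $\varrho=0$. For $\varrho>0$, the function
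$w=e^{\varrho x}\varphi_0$ satisfies $w''=q\,(\varrho w-w')$, where
$0\le q=A'/A-2\varrho\le Ce^{-\delta x}$ on $[1,\infty)$. Put
$m(x)=|w(1)|+\max_{[1,x]}|w'|$. Then $|w(x)|\le xm(x)$, and so
\[
m(x)\le m(1)+\int_1^x(\varrho t+1)\,q(t)\,m(t)\,dt .
\]
By Gronwall's lemma $m$ is bounded, whence $w(x)=O(x)$.

2) For $\varphi_\mu$, combine 1) and \eqref{dom}. For $M\varphi_\mu$, integrate
the resulting bound, using $A(t)\le e^{-2\varrho(x-t)}A(x)$ for $0\le t\le x$,
which follows from (H3).

3) For $|x|\le1$ this is Lemma \ref{phi}. For $|x|\ge1$, the cases $k=0,1$
follow from 2) and \eqref{volt}, and the others by differentiating
$\varphi_\mu''=-(A'/A)\varphi_\mu'-z\varphi_\mu$.
\end{proof}

\begin{lema}\label{support}
Let $g\in\cD_e(\R)$ be supported in $[-R,R]$, and let
$H(\mu)=\int_\R g(y)\cos\mu y\,dy$. Then $H^\vee$ is supported in $[-R,R]$, and
its transform equals $H$ on $\R$.
\end{lema}

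\begin{proof}
As $g$ is even, $H(\mu)=\int_\R g\,k_\mu\,dy$. Let $w\in\cD_e(\R)$ vanish on
$[-R,R]$. Then so does $V^{-1}w$, and \eqref{pars} and \eqref{Vinv} give
\[
\int_\R H^\vee wA\,dx=\int_0^\infty H\,\widehat w\,d\omega
=\int_\R g\;V^{-1}w\,dy=0 .
\]
This proves the first claim. The transform of $H^\vee$ equals $H$ almost
everywhere for $\omega$, hence on $\R$ by continuity and parity.
\end{proof}

\section{Fourier transform of $L^p$-Schwartz spaces}\label{sec6}

Let $0<p\le2$, so that $a\ge0$. The Fr\'echet space $\cS_p(\R)$ consists of the
smooth functions $f$ for which all the seminorms
$\sup_x(1+|x|)^s\varphi_0(x)^{-2/p}|f^{(k)}(x)|$ are finite. By Lemma
\ref{growth}, an equivalent family of seminorms is
\[
\sigma_{s,k}(f)=\sup_{x\in\R}\,(1+|x|)^se^{(a+\varrho)|x|}|f^{(k)}(x)|,\qquad
s,k\in\N .
\]

Let $X$ be either $\C_a$ or the set $\Omega$ of \eqref{Omega}. Then $X$ is the
preimage under $\zeta\mapsto\zeta^2$ of a closed \emph{convex} set, namely
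$\{\mu^2:\mu\in\C_a\}$ or its translate by $b^2$. This convex set is bounded by
a parabola if $a>0$, and is a half-line if $a=0$. Explicitly,
\begin{equation}\label{shape}
\Omega=\Big\{\xi+i\eta:\ \eta^2\le a^2\Big(1-\frac{b^2}{a^2+\xi^2}\Big)\Big\}
\qquad\text{if }a>0,
\end{equation}
and $\Omega=\{\xi\in\R:|\xi|\ge b\}$ if $a=0$.

We denote by $\cS(X)$ the Fr\'echet space of functions $h$, holomorphic in the
interior of $X$, such that every $h^{(\ell)}$ extends continuously to $X$ and
\[
\sup_{\zeta\in X}\,(1+|\zeta|)^n|h^{(\ell)}(\zeta)|<\infty,\qquad n,\ell\in\N .
\]
When $X\subset\R$, ``holomorphic'' is to be read as ``smooth'', the interior
being taken in $\R$.

We begin with even functions.

\begin{prop}\label{even}
The map $u\mapsto\widehat u$ is a topological isomorphism of $\cS_p(\R)_e$ onto
$\cS(\C_a)_e$.
\end{prop}

\begin{proof}
\emph{Continuity.} Lemma \ref{growth} and Cauchy's estimate on discs of radius
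$(1+|x|)^{-1}$ give
\[
|\partial_\mu^\ell\varphi_\mu(x)|\le C_\ell(1+|x|)^{\ell+2}e^{(a-\varrho)|x|},
\qquad\mu\in\C_a .
\]
In view of \eqref{Agrowth}, we may differentiate $\widehat u$ under the
integral sign, and each derivative is continuous on $\C_a$ and bounded by a
seminorm of $u$. The operator $\Delta$ acts continuously on $\cS_p(\R)_e$ (near
$0$, use $u'(x)/x=\int_0^1u''(tx)\,dt$). Integration by parts gives
$\widehat{\Delta u}=-z\widehat u$; the boundary terms vanish by \eqref{volt}
and Lemma \ref{growth}. Hence, for every $n$, each derivative of
$(\mu^2+\varrho^2)^n\widehat u$ is bounded on $\C_a$ by a continuous seminorm
of $u$. Leibniz' rule now shows that the map into $\cS(\C_a)_e$ is continuous.

\emph{Injectivity.} We have $\cS_p(\R)\subset L^2(\R,A\,dx)$, and truncating
$u$ shows that $\widehat u$ is its transform in the sense of Theorem
\ref{planch}.

\emph{Surjectivity.} Let $H\in\cS(\C_a)_e$ and
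$g(y)=\frac1{2\pi}\int_\R H(\mu)e^{i\mu y}d\mu$. The function $g$ is even.
Moving the contour to $\Im\mu=\pm a$, we get, for all $k$ and $N$,
\[
|g^{(k)}(y)|\le C_{k,N}(1+|y|)^{-N}e^{-a|y|}.
\]
Take a smooth partition of unity $1=\sum_{j\ge1}\chi_j$, where $\chi_j$ is
even, is supported in $\{j-2\le|y|\le j\}$, and has derivatives bounded
uniformly in $j$. Put $H_j(\mu)=\int_\R\chi_j(y)g(y)\cos\mu y\,dy$. On $\R$ we
have $H=\sum H_j$ and, integrating by parts,
\[
|H_j(\mu)|\le C_{n,N}(1+|\mu|)^{-n}j^{-N}e^{-aj}.
\]
Let $u_j=H_j^\vee$. Lemma \ref{growth} and the polynomial growth of $\omega$
give
\[
|u_j^{(k)}(x)|\le C_{k,N}\,j^{-N}e^{-aj}(1+|x|)^2e^{-\varrho|x|}.
\]
By Lemma \ref{support}, $u_j$ vanishes for $|x|>j$. Therefore
$\sigma_{s,k}(u_j)\le C_{s,k,N}\,j^{s+2-N}$, and $u=\sum u_j$ converges in
$\cS_p(\R)_e$. We have $\widehat u=\sum H_j=H$ on $\R$, hence on $\C_a$.

The inverse is continuous by the open mapping theorem.
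\end{proof}

It remains to pass from the variable $\mu$ to the variable $\lambda$.

\begin{lema}\label{change}
\begin{enumerate}[\upshape 1)]
\item For $X=\C_a$ or $\Omega$, the map $h\mapsto h(\zeta)/\zeta$ is continuous
from $\cS(X)_o$ to $\cS(X)_e$.
\item The relation $h(\lambda)=H(\mu)$ defines a topological isomorphism
between $\cS(\Omega)_e$ and $\cS(\C_a)_e$.
\end{enumerate}
\end{lema}

\begin{proof}
1) Only a neighborhood of $0$ matters, so assume $0\in X$. By the convexity
noted above, multiplication by $t\in(0,1]$ maps $X$ into itself, and likewise
its interior. Thus $h(\zeta)/\zeta=\int_0^1h'(t\zeta)\,dt$, and we may
differentiate under the integral sign.

2) The relation is a bijection between even continuous functions on the two
sets, and interior points correspond to interior points when $\lambda\mu\ne0$.
By 1), $T=\zeta^{-1}\frac d{d\zeta}$ acts continuously on both spaces
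$\cS(X)_e$. Let $H\in\cS(\C_a)_e$. Outside the finitely many points where
$\lambda\mu=0$, the chain rule gives
\[
h'(\lambda)=\lambda\,(TH)(\mu).
\]
By induction, $h^{(\ell)}(\lambda)=\sum_{k\le\ell}P_{k,\ell}(\lambda)\,
(T^kH)(\mu)$ with fixed polynomials $P_{k,\ell}$. These expressions are
continuous on $\Omega$, so the exceptional points are removable. As
$1+|\lambda|$ and $1+|\mu|$ are comparable, $h$ belongs to $\cS(\Omega)_e$ and
depends continuously on $H$. For the converse, exchange the roles of $\lambda$
and $\mu$.
\end{proof}

We can now describe the image of $\cS_p(\R)$ under the transform \eqref{FT}.

\begin{thm}\label{thmS}
For $-1\le\varepsilon\le1$ and $0<p\le2$, the transform $\cF$ is a topological
isomorphism of $\cS_p(\R)$ onto $\cS(\Omega)$.
\end{thm}

\begin{proof}
In \eqref{split} we have $\sigma_{s,0}(v)\le\sigma_{s+2,0}(f)$. So
$f\mapsto(u,v)$ is a topological isomorphism of $\cS_p(\R)$ onto
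$\cS_p(\R)_e\times\cS_p(\R)_e$. For $\lambda\in\Omega$ the integral \eqref{FT}
converges absolutely, by Lemma \ref{growth}. Insert \eqref{Psi}, discard the
odd terms, and integrate by parts using $(AM\varphi_\mu)'=A\varphi_\mu$. This
gives
\begin{align*}
\cF f(\lambda)&=\widehat u(\mu)-(i\lambda+\varepsilon\varrho)
\int_\R v'\,(M\varphi_\mu)\,A\,dx\\
&=\widehat u(\mu)+(i\lambda+\varepsilon\varrho)\,\widehat v(\mu).
\end{align*}
Put $h_0(\lambda)=\widehat u(\mu)$ and $h_1(\lambda)=\widehat v(\mu)$. By
Proposition \ref{even} and Lemma \ref{change}, $(u,v)\mapsto(h_0,h_1)$ is a
topological isomorphism onto $\cS(\Omega)_e\times\cS(\Omega)_e$. Finally,
$(h_0,h_1)\mapsto h=h_0+(i\lambda+\varepsilon\varrho)h_1$ is a topological
isomorphism onto $\cS(\Omega)$. Indeed, its inverse is given by
$h_1=h_o/(i\lambda)$ and $h_0=h_e-\varepsilon\varrho h_1$, which is continuous
by Lemma \ref{change}.
\end{proof}

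We end by comparing this with \cite[Theorem 8.12]{BBS}.

\begin{coro}\label{false}
Let $0<p\le2/(1+\sqrt{1-\varepsilon^2})$, so that $b\le a$. Then $\cF$ maps
$\cS_p(\R)$ continuously and injectively into $\cS(\C_{a-b})$. If $\varrho=0$
or $\varepsilon=\pm1$, this map is a topological isomorphism. In every other
case it is not onto.
\end{coro}

\begin{proof}
If $b=0$, then $\Omega=\C_{a-b}$ and Theorem \ref{thmS} applies. Let
$0<b\le a$. By \eqref{shape}, the half-width of $\Omega$ over $\xi$ increases
strictly from $\sqrt{a^2-b^2}\ge a-b$ to $a$ as $|\xi|$ goes from $0$ to
$\infty$. Hence $\C_{a-b}\subset\Omega$, which gives continuity. Moreover, the
parts $\Omega_\pm$ of the interior of $\Omega$ where $\pm\Re\lambda>0$ are
connected, and each contains a real half-line. An element of $\cS(\Omega)$ is
thus determined by its values on $\R$, which gives injectivity.

Choose $\lambda_0\in\Omega_+$ with $\Im\lambda_0>a-b$. Then
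\[
h(\lambda)=\frac{e^{-\lambda^2}}{\lambda-\lambda_0}
\]
belongs to $\cS(\C_{a-b})$. If $h=\cF f$ on $\R$ for some $f\in\cS_p(\R)$, then
$(\lambda-\lambda_0)\cF f(\lambda)=e^{-\lambda^2}$ throughout $\Omega_+$, by
analytic continuation. This fails at $\lambda=\lambda_0$.
\end{proof}

The step that fails for $b>0$ is in the proof of \cite[Lemma 8.11]{BBS}. There
a weight $e^{(a+b)y}$ is absorbed by a shift of contour, although $h$ is
controlled only on $\C_{a-b}$.

\end{document}
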